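\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsthm,amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Slow Mixing at Small Degree\\ for Binary Labelings and Schnyder Woods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong binary labelings of a plane quadrangulation and the Schnyder woods of a plane triangulation are connected by flips. The resulting random walk is known to mix rapidly for maximum degree~4, respectively~6, and slowly for some graphs with very large degrees. We show, for both structures, that with $n$ vertices and maximum degree~$\Delta$ the mixing time can be $(n/\Delta)^{\Omega(\Delta)}$. Hence there is no upper bound of the form $g(\Delta)\,n^{O(1)}$, and every degree bound which tends to infinity, however slowly, allows superpolynomial mixing time. The exponent remains linear in~$\Delta$ for all Markov chains which perform up to $n^{1-\delta}$ flips in a step.
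\end{abstract}

\section{Introduction}

Schnyder woods of a triangulation are in bijection with its \emph{3-orientations}, see~\cite{FM}. Felsner, Huemer, Kappes and Orden~\cite{FHKO} introduced \emph{strong labelings} as their counterpart for quadrangulations. These correspond to \emph{2-orientations}, and reversing a directed cycle, a \emph{flip}, complements the labels inside it. Flips generate a distributive lattice~\cite{Brehm,Felsner}, so the flip graphs are connected. How well they are connected decides whether random flips quickly produce a uniformly random labeling.

The known answers depend on the degrees. Miracle, Randall, Streib and Tetali~\cite{MRST} proved polynomial mixing for triangulations whose inner vertices have degree at most~6; see also Creed~\cite{Creed} for the triangular lattice. They also found triangulations with a vertex of linear degree and exponential mixing time. Felsner and Heldt~\cite{FH} proved rapid mixing for quadrangulations of maximum degree~4 and gave slow examples for both structures. In these examples the degrees still grow like a power of the number~$n$ of vertices. They have a slow example of constant degree as well, but it uses outdegrees which vary from vertex to vertex. Miracle et al.\ asked for slow examples of bounded degree among 3-orientations.

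We give lower bounds for all degrees above a small constant:
\begin{itemize}
\item With maximum degree $\Delta$ the flip chain can need $(n/\Delta)^{\Omega(\Delta)}$ steps, see Theorem~\ref{thm:main}. Thus no single exponent works for all classes of bounded degree. Moreover, superpolynomial mixing occurs under \emph{every} degree bound tending to infinity, e.g.\ $\log^* n$.
\item The obstruction lies in the flip graph itself. A bound $n^{\Omega(\Delta)}$ holds for every chain with uniform stationary distribution, reversible or not, whose steps consist of at most $n^{1-\delta}$ face flips, see Theorem~\ref{thm:local}.
\end{itemize}
For a single fixed $\Delta$ these bounds are polynomial. We do not decide whether a fixed degree already allows superpolynomial mixing time.

Section~\ref{sec:patches} fixes the notation. In Section~\ref{sec:cascades} we define \emph{cascades}, trees of nested regions along which the height of a face is passed on with a small probability of error, and we show that a cascade forces a bottleneck. The bottleneck is defined by recursive majority. We take this idea from Berger, Kenyon, Mossel and Peres~\cite{BKMP}, who used it for the Ising model on trees at low temperature.

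In Sections~\ref{sec:quad} and~\ref{sec:tri} we construct cascades whose error is exponentially small in the degree. The examples in~\cite{FH,MRST} already exploit that some outgoing edges of a vertex of large degree can be exponentially unlikely. What is needed here is a version of this effect which can be nested to any depth while the degrees stay fixed. Section~\ref{sec:bounds} collects the consequences.

\section{Flips and patches}\label{sec:patches}

Throughout, $G$ is a simple plane quadrangulation and $\alpha=2$, or $G$ is a simple plane triangulation and $\alpha=3$. Let $\Omega$ be the set of orientations of the inner edges of~$G$ in which inner vertices have outdegree~$\alpha$ and outer vertices have outdegree~0. Let $\pi$ be the uniform distribution on~$\Omega$. From now on a \emph{flip} is the reversal of an inner face whose boundary is a directed cycle. A face incident to an outer vertex can never be flipped.

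The \emph{flip chain} picks an inner face uniformly at random and, if it is directed, flips it with probability~$1/2$. We call $G$ \emph{irreducible} if every 4-cycle, respectively triangle, bounds a face. All our examples are irreducible. For such graphs flips connect $\Omega$, see~\cite{Brehm,Felsner,FH}, and allowing the reversal of arbitrary 4-cycles, respectively triangles, adds no moves.

A Markov chain on $\Omega$ is \emph{$s$-local} if $\pi$ is stationary and each of its transitions can be realized by at most $s$ flips. The flip chain is 1-local. The \emph{mixing time} $\tau$ is the first time at which the total variation distance from $\pi$ is at most $1/4$ for every initial state. We use the following form of the standard bottleneck bound, cf.~\cite[Chapter~7]{LP}.

\begin{lemma}\label{lem:bottleneck}
Let $\Omega$ be partitioned into two parts of measure at least $1/6$, and let $B$ be the set of orientations from which the other part can be reached with at most $s$ flips. Then every $s$-local chain has $\tau\ge 1/(24\,\pi(B))$.
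\end{lemma}

\begin{proof}
Start the chain from $\pi$ conditioned on the smaller part. At every time its distribution is pointwise at most $6\pi$. Hence it leaves this part within $\tau$ steps with probability at most $6\tau\pi(B)$. On the other hand, at time $\tau$ it is in the larger part with probability at least $1/2-1/4$.
\end{proof}

\begin{definition}
A \emph{patch} is a plane graph bounded by a cycle, its \emph{rim}. For $\alpha=2$ the rim has length~6 and the inner faces are quadrangles. For $\alpha=3$ the rim has length~4 and the inner faces are triangles. An \emph{orientation} of a patch directs its inner edges so that every inner vertex has outdegree~$\alpha$.
\end{definition}

By Euler's formula, a patch with $i$ inner vertices has $\alpha i+1$ inner edges. In every orientation, therefore, exactly one inner edge has its tail on the rim. We call this tail the \emph{entry}. A \emph{patch of $G$} is a cycle of the appropriate length together with its interior.

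\begin{observation}\label{obs:markov}
Let $P$ be a patch of $G$ and let $X\in\Omega$ be uniformly random. Condition on the directions of all edges other than the inner edges of~$P$. This determines the entry of~$P$, because the outdegrees of the rim vertices are prescribed. The restriction of $X$ to $P$ is then uniform among the orientations of $P$ with this entry.
\end{observation}

Let $u$ be a rim vertex of a patch, with rim neighbors $p$ and $q$. To \emph{cover} $u$, add a vertex $u^*$ in the outer face and join it to $p$ and $q$, so that $u^*$ replaces $u$ on the rim. If $\alpha=3$, also join $u^*$ to~$u$. The result is again a patch.

\begin{lemma}[Covering rule]\label{lem:cover}
When $u$ is covered, an orientation with entry different from $u$ has exactly one extension, and the entry is unchanged. An orientation with entry $u$ has exactly $\alpha$ extensions. Their entries are $p$, $q$ and, if $\alpha=3$, also $u^*$.
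\end{lemma}

\begin{proof}
The only new inner vertex is $u$. There are $\alpha$ new inner edges, all incident to $u$. If $u$ was not the entry, all of them must leave $u$. Otherwise exactly one of them must point to $u$, and its tail is the new entry.
\end{proof}

\section{Cascades}\label{sec:cascades}

Fix an odd integer $d\ge3$ and consider the complete $d$-ary tree of depth $k\ge 1$. We call its elements \emph{nodes}. It has $d^k$ leaves, and its root is denoted by~$\rho$.

\begin{definition}
A \emph{cascade} in $G$ with arity $d$, depth $k$ and error $\eps$ assigns an inner face $F_\nu$ to every node $\nu$. To every non-leaf node it also assigns two patches $C_\nu\subseteq P_\nu$ of $G$ and a rim vertex $y_\nu$ of $C_\nu$. We call $C_\nu$ the \emph{core} and $y_\nu$ the \emph{hub}. The following conditions are required.
\begin{itemize}
\item[(C1)] \textbf{Nesting rule:} If the children $\mu$ of $\nu$ are not leaves, then their patches $P_\mu$ lie in $C_\nu$ and have disjoint interiors.
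\item[(C2)] \textbf{Face rule:} If $\mu$ is a child of $\nu$, then $F_\nu$ and $F_\mu$ are inner faces of $C_\nu$ incident to $y_\nu$. Different leaves have different faces.
\item[(C3)] \textbf{Hub rule:} Among the orientations of $P_\nu$ with any given entry, those in which $y_\nu$ is the entry of $C_\nu$ form a fraction of at most $\eps$.
\item[(C4)] \textbf{Root rule:} $F_\rho$ shares an edge $e$ with an inner face $F_*$ which is incident to an outer vertex. Each direction of $e$ has probability at least $1/3$.
\end{itemize}
A non-leaf node $\nu$ is \emph{bad} in $X\in\Omega$ if $y_\nu$ is the entry of $C_\nu$.
\end{definition}

\subsection{Bad nodes and heights}

\begin{lemma}\label{lem:bad}
For every set $S$ of non-leaf nodes, the probability that all nodes of $S$ are bad is at most $\eps^{|S|}$.
\end{lemma}

\begin{proof}
Let $\nu$ be a deepest node of $S$ and condition on all edges except the inner edges of $P_\nu$. We claim that this determines the entry of $C_\mu$ for every other $\mu\in S$. If $\mu$ is an ancestor of $\nu$, then $P_\nu\subseteq C_\mu$, and Observation~\ref{obs:markov} applies to $C_\mu$. Otherwise $C_\mu$ and $P_\nu$ have disjoint interiors, and all inner edges of $C_\mu$ are known. By Observation~\ref{obs:markov} and (C3), the conditional probability that $\nu$ is bad is at most $\eps$. The lemma follows by induction on $|S|$.
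\end{proof}

We need the face potential of the lattice of orientations~\cite{Brehm,Felsner}, in a normalization which suits the cascade. For each node $\nu$ define a walk in the dual graph from $F_*$ to $F_\nu$. The walk of $\rho$ just crosses $e$. The walk of a child $\mu$ of $\nu$ continues the walk of $\nu$ by turning around $y_\nu$, inside $C_\nu$, until it reaches $F_\mu$. This is possible by (C2). The added part crosses only inner edges of $C_\nu$ incident to $y_\nu$.

Each crossing gets a \emph{reference direction}. For the initial crossing it is from right to left. For a crossing made while turning around a hub it is the direction towards that hub. Given $X\in\Omega$, a crossing counts $0$ if the edge has the reference direction. Otherwise it counts $+1$ if the edge points from left to right, and $-1$ if it points from right to left. The \emph{height} $H(\nu)$ is the sum of these numbers along the walk of~$\nu$.

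\begin{lemma}\label{lem:height}
Heights have the following properties.
\begin{itemize}
\item[(i)] $H(\rho)\in\{0,1\}$, and both values have probability at least $1/3$.
\item[(ii)] If $\nu$ is not bad, then $H(\mu)=H(\nu)$ for all children $\mu$ of $\nu$.
\item[(iii)] A flip changes the height of at most one leaf.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is (C4). If $\nu$ is not bad, then all inner edges of $C_\nu$ at $y_\nu$ point to $y_\nu$, which gives~(ii).

Up to an additive constant, $H(\nu)$ is the number of crossings at which the edge points from left to right. Let $F\ne F_\nu$ be a directed face. Since $F\neq F_*$, the walk of $\nu$ enters $F$ as often as it leaves $F$. So exactly half of its crossings with the boundary of $F$ are counted, both before and after the flip of $F$. Hence only a flip of $F_\nu$ can change $H(\nu)$, and (iii) follows from~(C2).
\end{proof}

\subsection{A bottleneck in the flip graph}

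\begin{proposition}\label{prop:cascade}
Let $G$ have a cascade with arity $d$, depth $k$ and error $\eps\le 1/(2d(d-1))$. Let $s\ge1$, $\theta=(d+1)/2$ and $j=\lfloor\log_\theta s\rfloor$, and assume $j\le k$. Then every $s$-local chain satisfies
\[
\frac1\tau\;\le\;24\,d^k\binom kj\bigl((2d-1)\eps\bigr)^{k-j}.
\]
\end{proposition}

\begin{proof}
Given $X\in\Omega$, assign a bit $b(\nu)$ to every node. A leaf gets the bit $1$ if its height is positive, and $0$ otherwise. Every other node gets the majority of the bits of its children. We partition $\Omega$ according to $b(\rho)$ and define $B$ as in Lemma~\ref{lem:bottleneck}.

The \emph{witnesses} of a node are sets of nodes, defined recursively. A leaf has none. The witnesses of a non-leaf node $\nu$ are $\{\nu\}$ and all unions $S\cup S'$, where $S$ and $S'$ are witnesses of two different children of $\nu$. Call $\nu$ \emph{faulty} if it has a witness consisting of bad nodes. Equivalently, $\nu$ is bad or has at least two faulty children.

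\medskip\noindent\textbf{Claim A.} \emph{The sum of $\eps^{|S|}$ over the witnesses $S$ of a node is at most $2\eps$. If $\nu$ is not faulty, then $b(\nu)=1$ if and only if $H(\nu)>0$.}

\smallskip
Both statements hold for leaves, and we use induction. For a non-leaf node the sum is at most $\eps+\binom d2(2\eps)^2\le2\eps$. If $\nu$ is not faulty, then all its children have height $H(\nu)$ by Lemma~\ref{lem:height}(ii). At least $d-1$ of them are not faulty, and they form a majority. \hfill$\triangle$

\medskip
By Lemma~\ref{lem:bad} the root is faulty with probability at most $2\eps\le1/6$. With Lemma~\ref{lem:height}(i) it follows that both parts of the partition have measure at least $1/6$.

Let $\lambda$ be a leaf and let $\nu$ be one of its $k$ proper ancestors. The \emph{side children} of $\nu$ are the $d-1$ children which are not on the path to $\lambda$. We say that $\nu$ is \emph{split} for $\lambda$ if its side children do not all have the same bit.

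\medskip\noindent\textbf{Claim B.} \emph{If $X\in B$, then some leaf has at least $k-j$ split ancestors.}

\smallskip
Let $X'$ lie in the other part, at most $s$ flips away from $X$, and let $b'$ denote its bits. By Lemma~\ref{lem:height}(iii) there are at most $s$ \emph{changed} leaves, i.e., leaves with $b\ne b'$. Call a node $\nu$ \emph{active} if $b(\nu)=b(\rho)$ and $b'(\nu)=b'(\rho)$. The root is active. Since two majorities intersect, every active non-leaf node has an active child. Walk down from the root, always to an active child with the fewest changed leaves in its subtree. The walk ends at a changed leaf $\lambda$.

Suppose that an ancestor $\nu$ is not split for $\lambda$. Its side children form a majority, so all children of $\nu$ have the bit $b(\rho)$ in $X$. Therefore at least $\theta$ of them are active. The step from $\nu$ thus divides the number of changed leaves in the current subtree by at least $\theta$. This can happen at most $j$ times. \hfill$\triangle$

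\medskip
Fix a leaf and $k-j$ of its proper ancestors, and suppose that they are all split. By Lemma~\ref{lem:height}(ii) and Claim~A, each such ancestor $\nu$ is bad or has a faulty side child. So there is a set $S_\nu$ of bad nodes which is either $\{\nu\}$ or a witness of a side child. By Claim~A, the sum of $\eps^{|S_\nu|}$ over the possible choices of $S_\nu$ is at most $(2d-1)\eps$. Sets chosen for different ancestors are disjoint. By Lemma~\ref{lem:bad} and the union bound, the fixed ancestors are all split with probability at most $((2d-1)\eps)^{k-j}$. Claim~B now gives
\[
\pi(B)\le d^k\binom kj\bigl((2d-1)\eps\bigr)^{k-j},
\]
and Lemma~\ref{lem:bottleneck} completes the proof.
\end{proof}

\section{Cascades in quadrangulations}\label{sec:quad}

In this section the rim of a patch is named $(x,y,l,c,r,w)$ in cyclic order. The \emph{star} is the patch with one inner vertex, joined to $y$, $c$ and $w$. A patch is \emph{balanced} if $x$, $l$ and $r$ have no inner edges and the entries $y$, $c$ and $w$ occur in the same positive number of orientations. The star is balanced, with one orientation for each of the three entries.

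\begin{observation}\label{obs:replace}
If a star in a patch or in a quadrangulation is replaced by a balanced patch, then every orientation is replaced by the same number of new ones. They agree with it outside the star and give the same outdegrees to its rim vertices.
\end{observation}

The \emph{junction} $J$ is the following patch, see Figure~\ref{fig:junction}. Inside the rim draw a path
\[
w=t_0,\ a_1,\ t_1,\ a_2,\ \dots,\ a_{2d},\ t_{2d}=c .
\]
Join $y$ to all $a_i$. On the other side of the path add a vertex $z$ and join it to all $t_i$. For odd $i$ the vertex $t_i$ is the center of a star, whose rim $(x,y,l,c,r,w)$ we take to be
\[
(y,\ a_i,\ t_{i-1},\ z,\ t_{i+1},\ a_{i+1}).
\]
These $d$ \emph{marked} stars have disjoint interiors.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.65]
\fill[gray!25] (6,3)--(5,0)--(4,0)--(6,-2)--(8,0)--(7,0)--cycle;
\draw[thick] (0,0)--(0,2.5)--(6,3)--(12,2.5)--(12,0)--(6,-3.6)--cycle;
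\draw (0,0)--(12,0);
\foreach \i in {1,3,...,11} \draw (6,3)--(\i,0);
\foreach \i in {0,2,...,12} \draw (6,-2)--(\i,0);
\foreach \i in {0,2,...,12} \node[circle,fill,inner sep=1.8pt] at (\i,0) {};
\foreach \i in {1,3,...,11} \node[circle,draw,fill=white,inner sep=1.8pt] at (\i,0) {};
\node[circle,fill,inner sep=1.8pt,label=above:$y$] at (6,3) {};
\node[circle,draw,fill=white,inner sep=1.8pt,label=left:$x$] at (0,2.5) {};
\node[circle,draw,fill=white,inner sep=1.8pt,label=right:$l$] at (12,2.5) {};
\node[circle,draw,fill=white,inner sep=1.8pt,label=below:$z$] at (6,-2) {};
\node[circle,draw,fill=white,inner sep=1.8pt,label=below:$r$] at (6,-3.6) {};
\node[left] at (0,0) {$w$}; \node[right] at (12,0) {$c$};
\node[above] at (0.8,0) {$a_1$}; \node[above] at (11.2,0) {$a_6$};
\node[above] at (2.4,0) {$t_1$}; \node[above] at (6,0) {$t_3$};
\node[above] at (9.6,0) {$t_5$};
\end{tikzpicture}
\caption{The junction for $d=3$. One of the three marked stars is shaded.}
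\label{fig:junction}
\end{figure}

\begin{lemma}\label{lem:junction}
The junction is balanced.
\end{lemma}

\begin{proof}
Every inner vertex of the path has degree three, hence exactly one incoming edge. Let the entry be $y$. Then $z$ points to $w$ and $c$, and $y$ points to exactly one $a_i$. This forces the path to be directed away from $a_i$, and each of the $2d$ choices of $i$ yields an orientation.

Let the entry be $c$. Then all $a_i$ point to $y$, while $z$ points to $w$ and to exactly one $t_i$ with $1\le i\le 2d$. The edge leaving $c$ goes to $z$ if $i<2d$ and to $a_{2d}$ if $i=2d$. In both cases the path must be directed away from $t_i$, and again we get $2d$ orientations. The entry $w$ is symmetric to~$c$.
\end{proof}

A \emph{round} covers first $c$, then $l$ and then $r$. Each new rim vertex inherits the name of the vertex it covers. Fix $m\ge d$ and let $P^0$ be the star. For $k\ge1$, let $C^k$ be the junction with its marked stars replaced by copies of $P^{k-1}$, and let $P^k$ be obtained from $C^k$ by $m$ rounds.

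\begin{lemma}\label{lem:quad-error}
All patches $P^k$ are balanced. For $k\ge1$, among the orientations of $P^k$ with a given entry, those in which $y$ is the entry of $C^k$ form a fraction of at most $2^{-m}$.
\end{lemma}

\begin{proof}
By induction, Observation~\ref{obs:replace} and Lemma~\ref{lem:junction}, the patch $C^k$ is balanced. Consider a round applied to a balanced patch. By the covering rule, the entry $c$ moves to $l$ or $r$, then from $l$ to $y$ or $c$, and from $r$ to $c$ or $w$. So the numbers of orientations with entries $y$, $c$ and $w$ change as
\[
(N_y,N_c,N_w)\longmapsto(N_y+N_c,\ 2N_c,\ N_w+N_c).
\]
After the round $x$, $l$ and $r$ have no inner edges. Hence the patch stays balanced, and all three numbers are doubled. An orientation of $C^k$ with entry $y$ has a unique extension to $P^k$, and this extension has entry $y$. The fraction is therefore $2^{-m}$ for the entry $y$ and $0$ for the other entries.
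\end{proof}

Take the plane cube and let $x,y,t,w$ be its inner vertices in cyclic order. The vertex $t$ is the center of a star with rim $(x,y,l,c,r,w)$, where $l$, $c$ and $r$ are outer vertices. Let $Q(d,m,k)$ be obtained by replacing this star with $P^k$.

\begin{lemma}\label{lem:quad-irreducible}
The quadrangulation $Q(d,m,k)$ is irreducible.
\end{lemma}

\begin{proof}
The graph arises from the cube by repeatedly replacing a star with $P^1$. We show that one such step preserves irreducibility. Let $t$ be the center of the star, and call the color class of $y$, $c$ and $w$ black. Number the vertices of the rounds from the outside in, so that $c_0=c$ and $c_m=t_{2d}$. The new white vertices and their neighbors are
\[
a_i:\ y,t_{i-1},t_i;\qquad z:\ t_0,\dots,t_{2d};\qquad
l_j:\ y,c_{j-1},c_j;\qquad r_j:\ w,c_{j-1},c_j,
\]
where $1\le i\le2d$ and $1\le j\le m$. New black vertices have no other neighbors.

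The black pairs with more than one new common neighbor are $\{y,t_i\}$, $\{t_{i-1},t_i\}$, $\{y,c_j\}$, $\{w,c_j\}$ and $\{c_{j-1},c_j\}$, with $i$ and $j$ as above. Each has exactly two common neighbors and forms a face with them.

A 4-cycle with exactly one new white vertex has two old black vertices. It therefore contains one of the paths $y\,a_1\,w$, $y\,l_1\,c$ and $w\,r_1\,c$. Replacing the new vertex by $t$ gives a 4-cycle of the old graph, which bounds a face. So the fourth vertex is $x$, $l$ or $r$, respectively, and the new cycle bounds a face as well. Finally, a 4-cycle of old vertices bounds an old face not incident to $t$, and this face is unchanged.
\end{proof}

\begin{proposition}\label{prop:quad}
Let $\Delta\ge m+2d+2$. Then $Q(d,m,k)$ has maximum degree at most $\Delta$, at most $\frac32\Delta d^k$ vertices, and a cascade with arity $d$, depth $k$ and error $2^{-m}$.
\end{proposition}

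\begin{proof}
Replacing a star adds no edges at its rim vertices $x$, $l$ and $r$. Hence in every $P^i$ with $i\ge1$ the rim vertices $y$, $c$ and $w$ have $m+2d$, $2$ and $m+2$ inner edges, respectively. A vertex playing the role of $y$ or $w$ has two further edges. A vertex $z$ has degree at most $3d+1$, and all other vertices have degree at most~4. This gives the degree bound. There are $(d^k-1)/(d-1)\le(d^k-1)/2$ replacements of a star by $P^1$. Each adds $3m+4d-1\le3\Delta$ vertices to the 8 vertices of the cube, which gives the bound on the size.

The nested copies of $P^k,\dots,P^0$ are the nodes of a complete $d$-ary tree. For such a copy $P_\nu$, let $F_\nu$ be its inner face at the rim edge $xy$. If it is a copy of $P^i$ with $i\ge1$, let $C_\nu$ be the copy of $C^i$ in it and let $y_\nu$ be its rim vertex $y$. Condition (C1) holds by construction. The edge $xy$ also lies on the rim of the core, and $y_\nu$ plays the role of $x$ in each child. Since different leaves have disjoint interiors, (C2) follows. Condition (C3) is Lemma~\ref{lem:quad-error}.

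For (C4) let $e$ be the edge $xy$ of the cube. The face at $e$ outside the star is incident to outer vertices. The cube has two 2-orientations, given by the two directions of the cycle $x,y,t,w$. By Observation~\ref{obs:replace} each direction of $e$ has probability $1/2$.
\end{proof}

\section{Cascades in triangulations}\label{sec:tri}

In this section the rim of a patch is named $(x,y,u,z)$ in cyclic order. A patch is \emph{symmetric} if opposite rim vertices are the entry of the same positive number of orientations. The \emph{wheel}, with one inner vertex joined to the whole rim, is symmetric.

\begin{lemma}[Gluing rule]\label{lem:glue}
Gluing two symmetric patches with rims $(p,y,q,z)$ and $(q,y,p',z)$ along the path $y\,q\,z$ yields a symmetric patch.
\end{lemma}

\begin{proof}
For $i=1,2$, let the $i$-th patch have $A_i$ orientations with entry $y$ and $B_i$ with entry $q$. The vertex $q$ needs outdegree three, so it is the entry of at least one patch. If it is the entry of exactly one, then it points to $y$ and $z$, and the union inherits the entry of the other patch. If it is the entry of both, then exactly one of $y$ and $z$ points to $q$. Hence each of the entries $p$ and $p'$ occurs $B_1B_2$ times, and each of $y$ and $z$ occurs $A_1B_2+B_1A_2+B_1B_2$ times.
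\end{proof}

A \emph{round} now covers first $u$ and then $z$. Fix $m\ge1$ and let $P^0$ be the wheel. For $k\geq 1$ take vertices $q_0,\dots,q_d$ and join each of them to two vertices $y$ and $z$. For $i=1,\dots,d$ fill the quadrangle $(y,q_i,z,q_{i-1})$ with a copy of $P^{k-1}$, whose rim $(x,y,u,z)$ is matched with it in this order. The resulting patch is $C^k$, with rim $(x,y,u,z)=(q_0,y,q_d,z)$. Let $P^k$ be obtained from $C^k$ by $m$ rounds. We write $\varphi=(1+\sqrt5)/2$.

\begin{lemma}\label{lem:tri-error}
All patches $P^k$ are symmetric. For $k\ge1$, the numbers $N_x$ and $N_y$ of orientations with entries $x$ and $y$ satisfy $N_y\le N_x\le2N_y$. Moreover, among the orientations of $P^k$ with a given entry, those in which $y$ is the entry of $C^k$ form a fraction of at most $\varphi^{3-2m}$.
\end{lemma}

\begin{proof}
By induction and the gluing rule, $C^k$ is symmetric. By the covering rule, covering $u$ preserves symmetry and adds $N_x$ to $N_y$, while covering $z$ preserves symmetry and adds $N_y$ to $N_x$. So a round acts as
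\[
(N_x,N_y)\longmapsto(2N_x+N_y,\ N_x+N_y).
\]
This gives the two inequalities. It also shows that $m$ rounds turn $N_y$ into $f_{2m}N_x+f_{2m-1}N_y$, where $f_1=f_2=1,\ f_3=2,\dots$ are the Fibonacci numbers. An orientation of $C^k$ with entry $y$ has a unique extension, and this extension has entry $y$. The fraction is therefore at most $1/f_{2m-1}\le\varphi^{3-2m}$.
\end{proof}

Take the plane octahedron with inner vertices $x$, $y$ and $t$. The vertex $t$ is the center of a wheel with rim $(x,y,u,z)$, where $u$ and $z$ are outer vertices. Let $T(d,m,k)$ be obtained by replacing this wheel with $P^k$.

\begin{proposition}\label{prop:tri}
Let $\Delta\ge(d+1)(m+2)$. Then $T(d,m,k)$ is irreducible and has maximum degree at most $\Delta$, at most $\frac32\Delta d^k$ vertices, and a cascade with arity $d$, depth $k$ and error~$\varphi^{3-2m}$.
\end{proposition}

\begin{proof}
The rim of the wheel has no chord, and all its triangles are faces. Gluing and covering preserve these two properties, so they hold for $P^k$. The rim has no chord in the octahedron either. Hence $T(d,m,k)$ is irreducible.

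By induction, in every $P^i$ the rim vertices $z$, $u$, $x$ and $y$ have at most
\[
1,\qquad 2,\qquad m+1,\qquad m+(d-1)+d(m+1)
\]
inner edges, respectively. A vertex playing the role of $y$ has three further edges, so its degree is at most $(d+1)(m+2)$. The vertex $z$ of a core has degree at most $3d+3$, the vertex $x$ of the octahedron has degree $m+4$, and all other vertices have degree at most~5. Each of the $(d^k-1)/(d-1)$ replacements of a wheel by $P^1$ adds $2m+2d-2\le3\Delta$ vertices, which gives the bound on the size.

Define $P_\nu$, $C_\nu$, $y_\nu$ and $F_\nu$ as in the proof of Proposition~\ref{prop:quad}. Again $xy$ lies on the rim of the core and $y_\nu$ plays the role of $x$ in each child, so (C1) and (C2) hold. Condition (C3) is part of Lemma~\ref{lem:tri-error}.

For (C4) let $e$ be the edge $xy$ of the octahedron. It forms a face with the third outer vertex. Both $x$ and $y$ point to two outer vertices, so the head of $e$ is the entry of $P^k$. The two directions of $e$ thus occur in $N_x$ and $N_y$ orientations, and $N_y\le N_x\le2N_y$.
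\end{proof}

\section{Lower bounds for the mixing time}\label{sec:bounds}

\begin{theorem}\label{thm:main}
Let $\Delta\ge30$ and $n\ge5\Delta$ be integers. There are an irreducible quadrangulation $Q$ and an irreducible triangulation $T$, each with at most $n$ vertices and maximum degree at most~$\Delta$, such that the flip chains on the strong labelings of $Q$ and on the Schnyder woods of $T$ satisfy
\[
\tau(Q)\ge\frac1{24}\Bigl(\frac n{5\Delta}\Bigr)^{0.63(\Delta-12)}
\qquad\text{and}\qquad
\tau(T)\ge\frac1{24}\Bigl(\frac n{5\Delta}\Bigr)^{0.21(\Delta-29)} .
\]
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $\frac32\Delta\,3^k\le n$. Then $k\ge1$ and $3^k\ge n/(5\Delta)$. For $d=3$, $s=1$ and $\eps\le1/12$, Proposition~\ref{prop:cascade} gives $\tau\ge(15\eps)^{-k}/24$.

Let $Q=Q(3,\Delta-8,k)$. Proposition~\ref{prop:quad} applies with $\eps=2^{8-\Delta}$, and $1/(15\eps)\ge2^{\Delta-12}$. The first bound follows from $\log_3 2>0.63$.

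Let $T=T(3,m,k)$ with $m=\lfloor\Delta/4\rfloor-2\ge(\Delta-11)/4$. Proposition~\ref{prop:tri} applies with $\eps=\varphi^{3-2m}$. Since $15<\varphi^6$, we have $1/(15\eps)\ge\varphi^{2m-9}\ge\varphi^{(\Delta-29)/2}$, and in particular $\eps\le 1/12$. The second bound follows from $\log_3\varphi>0.42$.
\end{proof}

For $n=10\Delta$ these bounds are exponential in $n$, like those of~\cite{FH,MRST}. For small degrees we obtain:

\begin{corollary}
The following hold both for quadrangulations and for triangulations.
\begin{itemize}
\item[(i)] There are no function $g$ and constant $C$ such that the flip chain has $\tau\le g(\Delta)\,n^C$ on all graphs with $n$ vertices and maximum degree at most $\Delta$.
\item[(ii)] If $D(n)\to\infty$, then the mixing time on graphs with $n$ vertices and maximum degree at most $D(n)$ is not bounded by a polynomial in $n$.
\end{itemize}
\end{corollary}

\begin{proof}
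Given $C>0$, fix $\Delta$ with $0.21(\Delta-29)>C$ and let $k\to\infty$ in the previous proof. The number $N$ of vertices tends to infinity, and so does $\tau/N^C$. Moreover $\Delta\le D(N)$ for large~$k$.
\end{proof}

With a larger arity the bottleneck also resists much longer moves.

\begin{theorem}\label{thm:local}
For every $\delta\in(0,1)$ there is a $\gamma>0$ such that the following holds for all sufficiently large $\Delta$. There are arbitrarily large irreducible quadrangulations and triangulations of maximum degree at most $\Delta$ on which every $n^{1-\delta}$-local chain has $\tau\ge n^{\gamma\Delta}$, where $n$ is the number of vertices.
\end{theorem}

\begin{proof}
Choose an odd $d$ so large that $\theta=(d+1)/2$ satisfies $(1-\delta)\log_\theta d<1-\delta/2$. Take $Q(d,m,k)$ or $T(d,m,k)$ with the largest $m$ allowed by Proposition~\ref{prop:quad} or~\ref{prop:tri}. There is an $\eta>0$, depending only on $d$, such that for large $\Delta$ the error satisfies $2d(d-1)\eps\le2^{-\eta\Delta}$.

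We have $n\le\frac32\Delta d^k$. So for large $k$ the number $j=\lfloor\log_\theta n^{1-\delta}\rfloor$ is at most $(1-\delta/2)k$, and $n\le d^{2k}$. Proposition~\ref{prop:cascade} gives
\[
\tau\;\ge\;\frac1{24}\,(2d)^{-k}\,2^{\eta\delta\Delta k/2}\;\ge\;2^{\eta\delta\Delta k/4},
\]
provided that $\Delta$ is so large that $2^{\eta\delta\Delta/4}\ge48d$. The claim follows with $\gamma=\eta\delta/(8\log_2d)$.
\end{proof}

\end{document}
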